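\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{{\vec n}}
\newcommand{\m}{{\vec m}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\RS}{\mathfrak S}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Sv}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Szeg\H{o}'s Theorem for MOPs Generated by Graphs]{Szeg\H{o}'s Theorem for Multiple Orthogonal Polynomials Generated by Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C05, 41A21, 30E15}

\begin{abstract}
We prove strong asymptotics for Hermite--Pad\'e interpolation on an arbitrary acyclic directed graph. This covers multiple orthogonal polynomials of both types for Angelesco systems, for systems with disjoint interlacing supports, and, for monotone multi-indices, for all Nikishin, Gonchar--Rakhmanov--Sorokin, and Aptekarev--Lysov systems. The multi-indices need not be normal, and the measures may be complex and have singular parts. Along every non-marginal ray, the Szeg\H{o} condition on the supports of the equilibrium measures is both necessary and sufficient, provided that an exceptional set, finite in all the cases above, carries no mass.
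\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Orthogonal Polynomials}

Given an interval \(I=[\alpha,\beta]\), put
\[
w_I(z):=\sqrt{(z-\alpha)(z-\beta)},\quad \zeta_I(z):=\frac{2z-\alpha-\beta-2w_I(z)}{\beta-\alpha},\quad d\omega_I(x):=\frac{dx}{\pi|w_I(x)|}.
\]
Here \(w_I\) is holomorphic off \(I\) and behaves like \(z\) at infinity. Thus \(\zeta_I\) maps \(\overline\C\setminus I\) conformally onto the unit disk, and \(\omega_I\) is the arcsine distribution on \(I\). For a complex measure \(\sigma\) on \(\R\) we denote by \(|\sigma|\) its variation and by \(d\sigma=\sigma'dx+d\sigma^s\) its Lebesgue decomposition, and we set
\[
\Ca[\sigma](z):=\int\frac{d\sigma(x)}{x-z}.
\]
Subscripts \(\pm\) indicate boundary values from the upper and lower half-planes.

Let \(p_n\) be the orthonormal polynomials of a positive measure \(\sigma\) on \(I\). Szeg\H{o}'s theorem says that \(p_n\zeta_I^n\) converges locally uniformly in \(\overline\C\setminus I\) if and only if
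\begin{equation}
\label{szego}
\int\log|\sigma'|\,d\omega_I>-\infty .
\end{equation}
Our aim is to prove both directions of this theorem for multiple orthogonality.

\subsection{Multiple Orthogonal Polynomials}

Let \(\mu_1,\ldots,\mu_d\) be compactly supported measures on \(\R\), let \(\n=(n_1,\ldots,n_d)\) be a multi-index, and put \(|\n|=n_1+\cdots+n_d\). A \emph{type II} multiple orthogonal polynomial (MOP) is any \(P\not\equiv0\) of degree at most \(|\n|\) such that
\begin{equation}
\label{typeII}
\int x^kP(x)\,d\mu_B(x)=0,\quad 0\le k<n_B,\quad B\in\{1,\ldots,d\}.
\end{equation}
\emph{Type I} polynomials \(R_1,\ldots,R_d\), not all zero, satisfy \(\deg R_B<n_B\) and \(\sum_B\int x^kR_B\,d\mu_B=0\) for \(0\le k\le|\n|-2\). The multi-index is \emph{normal} if every solution of \eqref{typeII} has degree \(|\n|\). The system is \emph{perfect} if this is so for every \(\n\).

\subsection{Systems Generated by Graphs}

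Fix a finite directed graph with vertices \(0,1,\ldots,d\) and without directed cycles. Multiple edges and undirected cycles are allowed. We write \(e:A\to B\) for an edge from \(A\) to \(B\). Each edge carries a non-degenerate compact interval \(\Delta_e\subset\R\) and a measure \(\sigma_e\) on \(\Delta_e\), and
\begin{equation}
\label{disjoint}
\Delta_e\cap\Delta_{e'}=\varnothing\quad\text{whenever \(e\ne e'\) have a common vertex.}
\end{equation}
All measures \(\sigma_e\) are assumed to be \emph{sectorial}: there is a continuous function \(\chi_e\) on \(\Delta_e\) such that
\begin{equation}
\label{sector}
\re\big(\chi_e\,d\sigma_e/d|\sigma_e|\big)\ge1\quad |\sigma_e|\text{-a.e.}
\end{equation}
This notion is borrowed from the theory of Toeplitz operators. It includes all measures of constant sign and all measures with a continuous argument. By the Weierstrass theorem we can, and do, take \(\chi_e\) to be a polynomial.

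Suppose that every vertex can be reached from \(0\) by a directed path. Following Aptekarev and Lysov \cite{AL}, define recursively
\[
f_{AB}:=\delta_{AB}-\sum_{e:A\to C}\Ca[f_{CB}\sigma_e],\qquad \mu_B:=\sum_{e:0\to A}f_{AB}\sigma_e,\quad B\ne0.
\]
A star centered at \(0\) produces an Angelesco system \cite{Ang}, a chain produces a Nikishin system \cite{Nik}, and a rooted tree produces a generalized Nikishin system of Gonchar, Rakhmanov, and Sorokin \cite{GRS}. As is usual for such systems, we consider \emph{monotone} multi-indices:
\begin{equation}
\label{monotone}
n_B\le n_A+1\quad\text{whenever \(B\) can be reached from \(A\ne0\).}
\end{equation}

Condition \eqref{monotone} is void for a star. A star with multiple edges gives measures on pairwise disjoint finite unions of intervals, which may interlace in any way. Already these systems need not be perfect. For instance, let \(\mu_1\) and \(\mu_2\) be the Lebesgue measures on \([-3,-2]\cup[2,3]\) and \([-1,1]\). If \(n_1\) and \(n_2\) are odd, a count of the conditions shows that \eqref{typeII} has an odd solution, whose degree is less than \(|\n|\).

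\subsection{The Interpolation Problem}

Both types of MOPs are instances of one problem, which makes sense without the reachability assumption. Let \(\m=(m_0,\ldots,m_d)\) be a vector of integers with zero sum. We look for functions \(\Psi=(\Psi_0,\ldots,\Psi_d)\) such that for every vertex \(B\)
\begin{equation}
\label{problem}
\begin{cases}
\Psi_B-\sum_{e:A\to B}\Ca[\Psi_A\sigma_e]\ \text{ is a polynomial},\smallskip\\
\Psi_B(z)=\mathcal O\big(z^{m_B-1+\delta_{B0}}\big)\quad\text{as}\quad z\to\infty.
\end{cases}
\end{equation}
The function \(\Psi_A\) is holomorphic off the intervals of the edges entering \(A\), so the integrals make sense by \eqref{disjoint}. For large \(M\), the vectors that satisfy the first line and are \(\mathcal O(z^M)\) form a space of dimension \((d+1)(M+1)\). The second line imposes one condition fewer than that. Hence, a non-zero solution always exists. Problems of this kind are known as multilevel interpolation \cite{Ly,GL}.

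\begin{proposition}
\label{prop:reduction}
Let \(\n\) be monotone.
\begin{itemize}
\item[(i)] If \(P\) is a type II polynomial, then \(\Psi_0=P\) and \(\Psi_B=\sum_{e:A\to B}\Ca[\Psi_A\sigma_e]\), \(B\neq0\), solve \eqref{problem} with \(\m=(|\n|,-\n)\).
\item[(ii)] If \(R_B\) are type I polynomials, then \(\Psi_0=-\sum_B\Ca[R_B\mu_B]\) and \(\Psi_A=\sum_Bf_{AB}R_B\), \(A\ne0\), solve \eqref{problem} with \(\m=(-|\n|,\n)\) for the reversed graph and the measures \(-\sigma_e\).
\end{itemize}
\end{proposition}
\begin{proof}
In case (i) we have
\begin{equation}
\label{remainder}
\Ca[P\mu_B]=\sum_{A\ne0}f_{AB}\Psi_A .
\end{equation}
Indeed, an edge \(e:A\to C\) with \(A\ne0\) contributes the singular part \(\Ca[f_{CB}\Psi_A\sigma_e]\) to \(f_{CB}\Psi_C\) and its negative to \(f_{AB}\Psi_A\). So the difference of the two sides is entire, and it vanishes at infinity. Since \(f_{AB}(z)=\mathcal O(1/z)\) for \(A\ne B\), induction along the graph and \eqref{monotone} give \(\Psi_B(z)=\mathcal O(z^{-n_B-1})\). In case (ii), the first line of \eqref{problem} follows from the definitions of \(f_{AB}\) and \(\mu_B\), and the second from orthogonality and \eqref{monotone}.
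\end{proof}

Weak asymptotics for these systems were found in \cite{GR,GRS,AL}. Nuttall \cite{Nut} predicted that strong asymptotics of MOPs are governed by a boundary value problem on a Riemann surface. We confirm this for \eqref{problem} in the Szeg\H{o} class and show that the class cannot be enlarged. Section~\ref{sec:eq} describes the equilibrium problem. Section~\ref{sec:sa} contains the main theorems and a comparison with earlier work. Their proofs rest on an analysis around a single interval, which is carried out in Section~\ref{sec:loc}. That analysis needs no information on the zeros of the polynomials, and this is why it applies to systems that are not perfect.

\section{The Vector Equilibrium Problem}
\label{sec:eq}

Write \(V^\nu(z)=-\int\log|z-x|\,d\nu(x)\) and \(J[\nu]=\int V^\nu d\nu\). Let \(\vec c=(c_0,\ldots,c_d)\) be a real vector with zero sum. Consider vectors \(\vec\lambda=(\lambda_e)\) of positive measures of finite energy such that \(\supp\lambda_e\subseteq\Delta_e\) and
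\[
\nu_A(\R)=c_A,\qquad \nu_A:=\sum_{e\text{ leaves }A}\lambda_e-\sum_{e\text{ enters }A}\lambda_e ,
\]
for all \(A\). We call \(\vec c\) \emph{feasible} if such vectors exist, and we minimize \(\mathcal J[\vec\lambda]:=\sum_AJ[\nu_A]\) over them. The next proposition is essentially known, see \cite{AL,BKMW} and, for \eqref{density}, \cite{DKM}. We give a proof because formula \eqref{q} is needed later.

\begin{proposition}
\label{prop:eq}
For feasible \(\vec c\) the minimizer exists and is unique. Put \(h_A:=-\Ca[\nu_A]\). For each edge \(e:A\to B\), the function \(q_e:=\frac14w_{\Delta_e}^2(h_A-h_B)^2\) extends holomorphically across \(\Delta_e\), and
\begin{equation}
\label{density}
d\lambda_e=\sqrt{\max\{q_e,0\}}\,d\omega_{\Delta_e}.
\end{equation}
There are constants \(\gamma_A\) such that the continuous functions \(u_A:=\gamma_A-V^{\nu_A}\) satisfy
\begin{equation}
\label{variational}
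u_A\le u_B\ \text{ on }\ \Delta_e,\qquad u_A=u_B\ \text{ on }\ E_e:=\supp\lambda_e .
\end{equation}
If \(\lambda_e\ne0\), then \(q_e\not\equiv0\), the set \(E_e\) is a finite union of non-degenerate intervals, and the set
\[
Z_e:=\{x\in\Delta_e\setminus E_e:\ u_A(x)=u_B(x)\}
\]
is finite.
\end{proposition}
\begin{proof}
The masses of \(\lambda_e\) do not exceed \(\sum_A|c_A|\) because the graph is acyclic. By \eqref{disjoint}, \(\mathcal J\) is the sum of \(2\sum_eJ[\lambda_e]\) and of mutual energies with continuous kernels. So it is weak\(^*\) lower semicontinuous and attains its minimum. A non-zero signed measure of zero mass has positive energy \cite[Lemma~I.1.8]{ST}. By the parallelogram law, the minimizing \(\nu_A\) are therefore unique, and they determine \(\vec\lambda\) by \eqref{disjoint}.

Fix \(e:A\to B\) and put \(p=w_{\Delta_e}^2\). Write \(U_e:=V^{\nu_A}-V^{\nu_B}=2V^{\lambda_e}+2Q\) on \(\Delta_e\). The function \(Q\) extends holomorphically to a neighborhood of \(\Delta_e\) that does not depend on \(\vec c\). The measure \(\lambda_e\) minimizes \(J[\lambda]+2\int Qd\lambda\) among the measures on \(\Delta_e\) of the same mass. Push it forward by \(x\mapsto x+t\xi(x)\), where \(\xi\) is smooth and vanishes at the endpoints, and differentiate at \(t=0\):
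\[
\iint\frac{\xi(x)-\xi(y)}{x-y}\,d\lambda_e(x)d\lambda_e(y)=2\int Q'\xi\,d\lambda_e .
\]
By linearity we may take \(\xi(x)=p(x)/(z-x)\). The left-hand side then equals \(p(z)\Ca[\lambda_e]^2(z)-\lambda_e(\R)^2\). Since \(\frac12(h_A-h_B)=-\Ca[\lambda_e]-Q'\), we get
\begin{equation}
\label{q}
q_e(z)=\lambda_e(\R)^2+p(z)Q'(z)^2-2\int\frac{(pQ')(z)-(pQ')(x)}{z-x}\,d\lambda_e(x).
\end{equation}
The right-hand side is holomorphic across \(\Delta_e\). Stieltjes inversion now gives \eqref{density}, and hence the continuity of the potentials and the claims about \(q_e\) and \(E_e\).

Let \(\ell_e=\min_{\Delta_e}U_e\). Every competitor satisfies \(\sum_e\int U_e\,d(\tilde\lambda_e-\lambda_e)\ge0\). Concentrate each \(\tilde\lambda_e\) near a minimum point of \(U_e\). We find that \(U_e=\ell_e\) on \(E_e\), and that the masses of \(\vec\lambda\) minimize \(\sum_e\ell_e\tilde\lambda_e(\R)\) over all admissible masses. Linear programming duality provides \(\gamma_A\) such that \(\gamma_A-\gamma_B\le\ell_e\), with equality if \(\lambda_e\ne0\). This is \eqref{variational}. Finally, a point of \(Z_e\) interior to \(\Delta_e\) is a critical point of \(u_A-u_B\), and thus a zero of \(q_e\).
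\end{proof}

An edge is \emph{active} if \(\lambda_e\neq0\). The components of \(E_e\) are the \emph{cuts} of \(e\). Cuts of different edges are always regarded as different, and \(N(\vec c)\) denotes their total number. We say that \(\vec c\) is \emph{non-marginal} if the active edges, with orientation ignored, connect all the vertices. In this case the condition \(\gamma_0=0\), which we adopt, determines all \(\gamma_A\).

In the setting of Proposition~\ref{prop:reduction}, suppose that all the ratios \(n_B/|\n|\) have positive limits. Then the limit \(\vec c\) of \(\m/|\n|\) is non-marginal, because the \(c_A\) add up to zero over each connected component of the active graph.

\begin{proposition}
\label{prop:cont}
Let \(\vec c\) be non-marginal.
\begin{itemize}
\item[(i)] If \(\vec c_n\to\vec c\), then \(\vec c_n\) is non-marginal for large \(n\), \(q_{n,e}\to q_e\) uniformly near \(\Delta_e\), and \(u_{n,A}\to u_A\) locally uniformly in \(\C\). Moreover, \(N(\vec c_n)\ge N(\vec c)\) for large \(n\). If equality holds, the cuts \(I_n\) of \(E_{n,e}\) correspond one-to-one to the cuts \(I\) of \(E_e\), and \(I_n\to I\).
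\item[(ii)] Call \(\vec c\) stable if \(N\) is constant near \(\vec c\). Stable directions form an open dense subset of the non-marginal ones.
\item[(iii)] If \(c_0\ne c_A\) for all \(A\ne0\), as is the case for MOPs of either type, then all the sets \(Z_e\) are finite.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Multiply the measures \(\lambda_e\) on a spanning tree of active edges by suitable factors \(1+o(1)\). This gives competitors for \(\vec c_n\) whose energies tend to \(\mathcal J[\vec\lambda]\). Lower semicontinuity and uniqueness imply \(\vec\lambda_n\to\vec\lambda\) weak\(^*\). So active edges remain active, and \(q_{n,e}\to q_e\) by \eqref{q}. The potentials converge locally uniformly by \eqref{density}. The constants converge because \(\gamma_A-\gamma_B=\ell_e\) on the tree.

A point where \(q_e>0\) belongs to \(E_{n,e}\) for large \(n\), while a point of \(\Delta_e\setminus(E_e\cup Z_e)\) does not. For an active edge, all but finitely many points of \(\Delta_e\) are of one of these two kinds. This gives the remaining claims.

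(ii) The function \(N\) is finite and lower semicontinuous. By Baire's theorem, every open set contains a ball on which \(N\) is bounded. The subset of this ball where \(N\) is largest is open.

(iii) If \(Z_e\) is infinite, then \(e:A\to B\) is not active and \(h_A\equiv h_B\) by analyticity, that is, \(\nu_A=\nu_B\). Let an active edge \(e'\) join \(A\) to a vertex \(A'\). Some interval inside \(E_{e'}\) lies in \(E_{e''}\) for an edge \(e''\) joining \(B\) to a vertex \(B'\). Across this interval \(h_A+h_{A'}\) is holomorphic and \(h_A-h_{A'}\) changes sign, so \(h_{A'-}=h_{A+}\). Likewise \(h_{B'-}=h_{B+}\), and therefore \(\nu_{A'}=\nu_{B'}\). Also \(A'\ne B'\), since otherwise \(e'=e''\) by \eqref{disjoint} and \(A=B\). Repeating this along a path from \(A\) to \(0\), we get \(\nu_0=\nu_C\) for some \(C\ne0\). This contradicts \(c_0\ne c_C\).
\end{proof}

Let \(n\) run over a sequence of positive numbers tending to infinity, with repetitions allowed. We call \(\{\m_n\}\) a \emph{tame ray sequence} in a non-marginal direction \(\vec c\) if
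\begin{equation}
\label{tame}
\m_n=n\vec c_n+\mathcal O(1),\qquad \vec c_n\to\vec c,\qquad N(\vec c_n)=N(\vec c).
\end{equation}
The subscript \(n\) always refers to \(\vec c_n\). There are two main examples:
\begin{itemize}
\item[(a)] \(\vec c\) is \emph{any} non-marginal direction, \(\m_n=n\vec c+\mathcal O(1)\), and \(\vec c_n=\vec c\). This includes diagonal and step-line sequences.
\item[(b)] \(\vec c\) is stable, and \(\{\m_n\}\) is \emph{any} sequence with \(\vec c_n:=\m_n/n\to\vec c\).
\end{itemize}

\section{Strong Asymptotics of MOPs}
\label{sec:sa}

From now on a tame ray sequence is fixed. We write \(\lesssim\) and \(\asymp\) for one-sided and two-sided estimates with constants independent of \(n\).

\subsection{Exponential Factors}

For a vertex \(A\) and a cut \(I\) of an edge \(e\), let \(\epsilon_{A,I}\) be \(1\) if \(e\) leaves \(A\), \(-1\) if \(e\) enters \(A\), and \(0\) otherwise. Let \(E_A\) be the union of the cuts with \(\epsilon_{A,I}\neq0\). Choose integers \(k_{n,I}\) such that
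\[
t_{n,I}:=n\lambda_{n,e}(I_n)-k_{n,I}=\mathcal O(1)\quad\text{and}\quad\sum_I\epsilon_{A,I}k_{n,I}=m_{n,A}\quad\text{for all }A.
\]
To find them, round the numbers \(n\lambda_{n,e}(I_n)\) and correct the bounded discrepancy along a spanning tree of active edges. Put
\begin{equation}
\label{W}
W_{n,A}(z):=e^{n\gamma_{n,A}}\prod_I\left(\zeta_{I_n}^{t_{n,I}}(z)\exp\left(n\int_{I_n}\log(z-x)\,d\lambda_{n,e}(x)\right)\right)^{\epsilon_{A,I}} ,
\end{equation}
where each factor is positive for large \(z>0\). Since \(k_{n,I}\) is an integer, the factor of \(I\) is single-valued in \(\C\setminus I_n\). So \(W_{n,A}\) is conjugate-symmetric, holomorphic, and zero-free off \(E_{n,A}\). It behaves like a multiple of \(z^{m_{n,A}}\) at infinity, and \(|W_{n,A}|\asymp e^{nu_{n,A}}\) on bounded sets.

Let \(e:A\to B\). The factors of the cuts of \(e\) cancel in \(W_{n,A}W_{n,B}\). This product is therefore holomorphic and zero-free near \(\Delta_e\), and it has a constant sign \(s_{n,e}\) on \(\Delta_e\). By \eqref{variational}, for each cut \(I\) of \(e\) we have on \(I_n\)
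\begin{equation}
\label{r}
W_{n,A\pm}=r_{n,I}W_{n,B\mp},\qquad r_{n,I}:=s_{n,e}\prod_{I'\ne I}|\zeta_{I'_n}|^{(\epsilon_{A,I'}-\epsilon_{B,I'})t_{n,I'}} .
\end{equation}
The functions \(r_{n,I}\) and their reciprocals extend holomorphically and boundedly to a fixed neighborhood of \(I\). Convergence of \(r_n:=(r_{n,I})\) means uniform convergence near the cuts, so the sequence \(\{r_n\}\) is precompact. If all \(t_{n,I}\) vanish, then \(r_{n,I}=\pm1\).

\subsection{Szeg\H{o} Vectors}

Take a sheet \(\overline\C\setminus E_A\) for every vertex \(A\). For every edge \(e:A\to B\), glue the sheets \(A\) and \(B\) crosswise along the cuts of \(e\). The result is a connected compact Riemann surface \(\RS\) of genus
\[
g=N(\vec c)-d .
\]
Suppose that each \(\sigma_e\) satisfies \eqref{szego} on each cut \(I\) of \(e\). Let \(r=(r_I)\) be real-analytic non-vanishing real functions on the cuts, having the same sign on cuts of the same edge. Put \(\rho_I:=2\pi\ic\,w_{I+}r_I\sigma_e'\) and
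\[
D_I(z):=\exp\left(\frac{w_I(z)}2\int\log\rho_I(x)\frac{d\omega_I(x)}{z-x}\right),\qquad\text{so that}\quad D_{I+}D_{I-}=\rho_I\ \text{ a.e.}
\]
Here \(\arg\rho_I\) is the principal value of \(\arg(\chi_e\sigma_e')\) plus a continuous branch of \(\arg(-r_I/\chi_e)\). Note that \(|\chi_e|\ge1\) on \(I\) by \eqref{szego} and \eqref{sector}.

A \emph{Szeg\H{o} vector} is a collection \(S=(S_A)\) of functions, with \(S_A\) holomorphic in \(\overline\C\setminus E_A\) and \(S_A(\infty)=0\) for \(A\ne0\), that has the following property. For each cut \(I\) of each edge \(e:A\to B\), the function
\begin{equation}
\label{glue}
f_I:=\begin{cases}S_AD_I&\text{on the sheet }A,\\ S_Bw_I/D_I&\text{on the sheet }B,\end{cases}
\end{equation}
extends holomorphically across the cycle of \(\RS\) along which the two copies of \(I\) are glued. In particular, \(S\) solves the boundary value problem
\begin{equation}
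\label{bvp}
S_{B\pm}=\pm2\pi\ic\,r_I\sigma_e'S_{A\mp}\quad\text{a.e. on }I.
\end{equation}
We denote the space of Szeg\H{o} vectors by \(\Sv(r)\). A \emph{gap} is an interval between two consecutive cuts of the same edge.

\begin{proposition}
\label{prop:S}
\(\Sv(r)\) is the space of holomorphic sections of a line bundle of degree \(g\) on \(\RS\). Thus \(\dim\Sv(r)\ge1\), each non-zero \(S\) has exactly \(g\) zeros as a section, and none of its components vanishes identically. Moreover, \(\dim\Sv(r)=1\) in each of the following cases:
\begin{itemize}
\item[(i)] \(g\le1\);
\item[(ii)] each \(\sigma_e\) has constant sign and the active edges form at most one undirected cycle.
\end{itemize}
If in case (ii) there is no cycle, then there are \(g\) gaps, and \(S\) has one zero over the closure of each gap, on the two sheets of the corresponding edge.
\end{proposition}

The zeros of \(S\) solve a Jacobi inversion problem, and \(S\) can be written in terms of theta functions in the usual way. We shall not need these formulae.

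\subsection{Main Theorems}

Let \(\mathcal D_A\) be the complement in \(\overline\C\) of \(E_A\) and of the intervals of the edges entering \(A\). For a vector of functions, let \(\|S\|\) be the maximum of all \(|S_A|\) on a fixed circle that surrounds all the intervals. Let \(\mathbf 1_e\) be the indicator of a Borel subset of \(E_e\) that has full length and is null for \(|\sigma_e^s|\). We assume throughout that
\begin{equation}
\label{Z}
|\sigma_e|(Z_e)=0\quad\text{for every edge }e.
\end{equation}
For MOPs this only forbids atoms at finitely many points, see Proposition~\ref{prop:cont}(iii).

\begin{theorem}
\label{thm:main}
Let \(\{\m_n\}\) be a tame ray sequence and let \eqref{Z} hold. Suppose that
\begin{equation}
\label{Sz}
\lim_{n\to\infty}\int\log|\sigma_e'|\,d\omega_{I_n}=\int\log|\sigma_e'|\,d\omega_I>-\infty
\end{equation}
for each cut \(I\) of each edge \(e\). Let \(\Psi_n\) be any solutions of \eqref{problem} with \(\m=\m_n\), normalized by \(\|(\Psi_{n,A}/W_{n,A})\|=1\). Then every subsequence has a further subsequence along which \(r_n\to r\) and, for some \(S\in\Sv(r)\) with \(\|S\|=1\),
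\begin{equation}
\label{outer}
\Psi_{n,A}(z)=\big(S_A(z)+o(1)\big)W_{n,A}(z)
\end{equation}
locally uniformly in \(\mathcal D_A\) for every vertex \(A\). Moreover, for every edge \(e:A\to B\),
\begin{equation}
\label{L2}
\int\Big|\Psi_{n,A}-\mathbf 1_e\big(S_{A+}W_{n,A+}+S_{A-}W_{n,A-}\big)\Big|^2\frac{d|\sigma_e|}{|W_{n,A}W_{n,B}|}\to0.
\end{equation}

Suppose in addition that \(\dim\Sv(r)=1\) for every limit point \(r\) of \(\{r_n\}\), as happens in cases (i) and (ii) of Proposition~\ref{prop:S}. Then, for all large \(n\), the solution \(\Psi_n\) is unique up to a constant factor and \(\dim\Sv(r_n)=1\). In this case \eqref{outer} and \eqref{L2} hold along the whole sequence, with \(S\) replaced by an element \(S_n\in\Sv(r_n)\) of unit norm.
\end{theorem}

\begin{theorem}
\label{thm:converse}
Let \(\{\m_n\}\) be a tame ray sequence and let \eqref{Z} hold. Suppose that there are solutions \(\Psi_n\) such that, along a subsequence, each ratio \(\Psi_{n,A}/W_{n,A}\) converges locally uniformly off the intervals of the edges at \(A\) to a function that is not identically zero. Then each \(\sigma_e\) satisfies \eqref{szego} on each cut of \(e\).
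\end{theorem}

In example (a) we have \(I_n=I\), and \eqref{Sz} is just \eqref{szego}. Thus, for \(\m_n=n\vec c+\mathcal O(1)\) in any non-marginal direction, \emph{strong asymptotics hold if and only if the Szeg\H{o} condition holds on the cuts}. The equilibrium measure may be singular: its density may vanish inside the cuts, or to a high order at their ends. When the cuts move, \eqref{Sz} follows from the uniform Szeg\H{o} condition of \cite{ADY}. By H\"older's inequality, it also holds for all tame sequences at once if \(\log|\sigma_e'|\in L^p(\Delta_e)\) for some \(p>2\).

We spell out the consequences for type II polynomials.

\begin{corollary}
\label{cor}
Let \(\n\) run over monotone multi-indices such that \(n=|\n|\) and \(\m_n=(|\n|,-\n)\) satisfy the assumptions of Theorem~\ref{thm:main}. Let \(P_\n\) be any type II polynomials.
\begin{itemize}
\item[(i)] For large \(|\n|\), the defect \(|\n|-\deg P_\n\) plus the number of zeros of \(P_\n\) outside any given neighborhood of \(E_0\) is at most \(g\).
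\item[(ii)] If \(S_0(\infty)\ne0\) for every limit point \(r\) and every non-zero \(S\in\Sv(r)\), then \(\n\) is normal for large \(|\n|\).
\item[(iii)] If the graph is a tree and each \(\sigma_e\) has constant sign, then, for suitable constants \(\kappa_\n\),
\[
P_\n(z)=\kappa_\n\big(1+o(1)\big)S_{n,0}(z)W_{n,0}(z)
\]
locally uniformly off the convex hulls of the sets \(E_e\), where \(e\) leaves \(0\).
\end{itemize}
\end{corollary}

The errors of the Hermite--Pad\'e approximants are \(\Ca[P_\n\mu_B]/P_\n\). Identity \eqref{remainder} expresses them through the functions in \eqref{outer}.

Let us compare these results with earlier ones. For Szeg\H{o} weights and diagonal multi-indices, Aptekarev obtained strong asymptotics for Angelesco systems of two measures \cite{Ap88} and for Nikishin systems \cite{Ap99}. Multilevel interpolation on a chain was treated by Gonz\'alez Ricardo and L\'opez Lagomasino \cite{GL}. For general graphs, Aptekarev and Lysov \cite{AL} found strong asymptotics along the diagonal by the Riemann--Hilbert method, for analytic weights. That method was applied to ray sequences for Angelesco systems by Yattselev \cite{Ya16,Ya25}.

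The starting point of this paper is the theorem of Aptekarev, Denisov, and Yattselev \cite[Theorem~3.4]{ADY} on Angelesco systems of uniformly Szeg\H{o} measures. It is the case of a star with simple edges in Corollary~\ref{cor}(iii). Indeed, there each \(E_e\) is one interval and \(Z_e=\varnothing\) \cite{GR}, so all non-marginal directions are stable and \(g=0\). In example (b) one can take \(t_{n,I}=0\), and then \(S_{n,0}/S_{n,0}(\infty)\) does not depend on \(n\). The factors of \(P_\n\) that belong to the individual intervals are recovered by splitting \(\log(P_\n/W_{n,0})\) with the Cauchy integral. We know of no earlier result in the Szeg\H{o} class for general trees or for systems that are not perfect, and of no earlier converse for \(d\geq2\).

Our theorems do not cover ray sequences along which cuts split or are born, nor type I and type II polynomials that violate \eqref{monotone}. They also leave out marginal directions, for which see \cite{Ya25,DY}.

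\subsection{Proof of Proposition~\ref{prop:S}}

The functions \(D_I\) and \(w_I/D_I\) are holomorphic and zero-free on the two sides of the cycle over \(I\). They are therefore transition functions of a line bundle on \(\RS\). Twisting it by minus the points at infinity of the sheets \(A\ne0\), we get a bundle whose space of sections is \(\Sv(r)\).

To find the degree, take a meromorphic section and surround each cut by a small contour. Apply the argument principle to each \(S_A\) outside the contours, and to each \(f_I\) in the annulus bounded by the two copies of the contour around \(I\). The winding numbers of the \(S_A\) cancel. That of \(D_I\) is \(0\) and that of \(w_I\) is \(1\). So the degree is \(N(\vec c)-d=g\). The Riemann--Roch theorem gives \(\dim\Sv(r)\ge1\), with equality if \(g\le1\).

Now let each \(\sigma_e\) have constant sign. Then \(\rho_I\) has the same sign \(\eta_e\) on all the cuts of \(e\). Multiplying \(f_I\) by a constant, we may replace the transition functions by \(\widetilde D_I\) and \(\eta_ew_I/\widetilde D_I\), where \(\widetilde D_I\) is built from \(|\rho_I|\) and is positive on \(\R\setminus I\). Hence \(\Sv(r)\) is spanned by conjugate-symmetric vectors, which we call real.

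The two copies of a closed gap form an oval on \(\RS\). Over the gap, \(w_I>0\) for the cut on its left and \(w_I<0\) for the cut on its right. So the product of the four transition functions met along the oval is negative. Consequently, a non-zero real section has an odd number of zeros on each oval.

The number of gaps is \(g-g_1\), where \(g_1\) is the number of independent cycles of the active graph. Suppose that \(\dim\Sv(r)\ge2\). Then some non-zero real section has \(S_0(\infty)=0\). By the Riemann--Roch theorem, a non-zero holomorphic differential vanishes on the divisor of this section, and it can be chosen real. A real differential has an even number of zeros on each oval. Thus \(2(g-g_1)+1\le2g-2\), and \(g_1\ge2\). This proves (ii). If \(g_1=0\), the \(g\) ovals account for all \(g\) zeros. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:converse}}

We use Theorem~\ref{thm:local} below and two lemmas. Let \(\Theta_I\) be the outer function in \(\overline\C\setminus I\) that is positive at infinity and satisfies \(|\Theta_{I\pm}|^2=\pi|w_I\sigma_e'|\). Outer functions and Hardy spaces in \(\overline\C\setminus I\) are defined by transplantation to the disk with \(\zeta_I\).

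\begin{lemma}
\label{lem:zygmund}
The functions \((D_I/\Theta_I)^{\pm1}\) are outer and belong to \(H^2\).
\end{lemma}
\begin{proof}
The function \(\log(D_I/\Theta_I)\) is the Schwarz integral of a bounded function, so both ratios are outer. On the unit circle \(\T\) we have \(|D_I/\Theta_I|^2=2|r_I|e^{-\tilde\vartheta}\), where \(\tilde\vartheta\) is the conjugate function of \(\vartheta=\arg\rho_I\). By \eqref{sector}, \(\vartheta\) is the sum of a smooth function and of a function whose supremum norm is less than \(\pi/2\). Zygmund's theorem \cite[Section~III.2]{Ga} then says that \(e^{\pm\tilde\vartheta}\in L^1(\T)\).
\end{proof}

\begin{lemma}
\label{lem:compact}
Let \(r_n\to r\) and \(S_n\in\Sv(r_n)\), \(\|S_n\|=1\). Then a subsequence of \(\{S_n\}\) converges locally uniformly off the cuts to some \(S\in\Sv(r)\). Along it, \(S_{n,A\pm}\to S_{A\pm}\) in \(L^2(|\sigma_e'|dx)\) on \(E_e\) for every edge \(e\) leaving \(A\).
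\end{lemma}
\begin{proof}
Let \(D_{n,I}\) correspond to \(r_n\). Then \(D_{n,I}/D_I\to1\) uniformly. Renormalize \(S_n\) so that the maximum of its components on small contours around the cuts of their sheets is \(1\). By the maximum principle, the \(S_{n,A}\) are bounded outside the contours and the \(f_{n,I}\) are bounded in the annuli. So a subsequence converges to a non-zero element of \(\Sv(r)\), and the two normalizations are comparable. The last claim holds because \(S_{n,A}=f_{n,I}/D_{n,I}\) and \(1/D_{I\pm}\in L^2(|\sigma_e'|dx)\) by Lemma~\ref{lem:zygmund}.
\end{proof}

Put \(\psi_{n,A}:=\Psi_{n,A}/W_{n,A}\). Fix \(\delta\in(0,1)\) such that the intervals of any two edges with a common vertex are more than \(3\delta\) apart. Let \(\Omega_e=\{z:\dist(z,\Delta_e)<\delta\}\) and \(\Gamma_e=\partial\Omega_e\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Renormalize \(\Psi_n\) so that
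\[
\max_{e:A\to B}\ \max_{\Gamma_e}\big(|\psi_{n,A}|+|\psi_{n,B}|\big)=1 .
\]
Outside the domains \(\Omega_e\) of the edges at \(A\), the function \(\psi_{n,A}\) is holomorphic, infinity included, and so it is bounded by \(1\). It vanishes at infinity if \(A\neq0\). Inside these domains Theorem~\ref{thm:local} applies. Hence \(\{\psi_{n,A}\}\) is a normal family in \(\mathcal D_A\).

Pass to a subsequence along which \(r_n\to r\) and \(\psi_{n,A}\to S_A\) for all \(A\). The convergence is uniform on the contours \(\Gamma_e\), so \(S\ne0\). By Theorem~\ref{thm:local}, \(S\in\Sv(r)\) and \eqref{L2} holds. Since \(\|S\|\neq0\), we can return to the original normalization. This proves the first part.

For the second part, it suffices to consider a subsequence along which \(r_n\to r\). Let \(S\) span \(\Sv(r)\), and pick a non-real \(z_0\) with \(S_0(z_0)\ne0\). If \eqref{problem} had two independent solutions for infinitely many \(n\), we could arrange that \(\Psi_{n,0}(z_0)=0\). This contradicts the first part. The same argument with Lemma~\ref{lem:compact} gives \(\dim\Sv(r_n)=1\). Finally, all limit points of \((\psi_{n,A})\) and of \(S_n\) are unimodular multiples of \(S/\|S\|\). It remains to choose the phase of \(S_n\) so as to minimize \(\|(\psi_{n,A})-S_n\|\).
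\end{proof}

Under the assumptions of Theorem~\ref{thm:converse}, the functions \(\psi_{n,A}\) and \(\psi_{n,B}\) are bounded on \(\Gamma_e\) for each edge \(e:A\to B\). So that theorem follows from Theorem~\ref{thm:local}(i).

In Corollary~\ref{cor}, the function \(P_\n/W_{n,0}\) vanishes at infinity to the order \(|\n|-\deg P_\n\). Thus (i) and (ii) follow from \eqref{outer} and Hurwitz's theorem. Claim (iii) follows from the second part of Theorem~\ref{thm:main} and the last claim of Proposition~\ref{prop:S}.

\section{Asymptotics Around a Single Interval}
\label{sec:loc}

\subsection{Main Theorem}

We fix an edge \(e:A\to B\) and drop the subscript \(e\). Write \(\Delta=[a,b]\).

\begin{theorem}
\label{thm:local}
Assume \eqref{tame} and \eqref{Z}. Let \(\Psi_n\) be solutions of \eqref{problem} such that \(|\psi_{n,A}|+|\psi_{n,B}|\lesssim1\) on \(\Gamma\).
\begin{itemize}
\item[(i)] The functions \(\psi_{n,B}\) are uniformly bounded on compact subsets of \(\overline\Omega\setminus\Delta\). Each limit point extends holomorphically to \(\Omega\setminus E\). If some limit point is not identically zero, then \eqref{szego} holds on each cut of \(e\).
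\item[(ii)] Let \eqref{Sz} hold for the cuts of \(e\). Then, for large \(n\), the functions \(\psi_{n,A}\) are uniformly bounded on each compact subset of \(\overline\Omega\setminus E\). If \((\psi_{n,A},\psi_{n,B},r_n)\to(S_A,S_B,r)\) along a subsequence, then the functions \eqref{glue} are holomorphic across the cycles over the cuts of \(e\), and \eqref{L2} holds.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:local}}

Let \(U\) be the \(2\delta\)-neighborhood of \(\Delta\). Let \(H_n\) be the square root of \(s_nW_{n,A}W_{n,B}\) in \(U\) that is positive on \(\Delta\). Put
\[
F_n:=\frac{\Psi_{n,A}}{H_n},\qquad G_n:=\frac{\Psi_{n,B}}{H_n},\qquad Y_n:=\frac{W_{n,A}}{H_n},\qquad\varphi_n:=\frac{u_{n,A}-u_{n,B}}2 .
\]
Then \(\varphi_n\le0\) on \(\Delta\), and by \eqref{W} and \eqref{r}
\begin{equation}
\label{FGY}
F_n=\psi_{n,A}Y_n,\quad G_n=\frac{s_n\psi_{n,B}}{Y_n},\quad |Y_n|\asymp e^{n\varphi_n},\quad Y_{n+}Y_{n-}=s_nr_{n,I}\ \text{ on }I_n .
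\end{equation}
The function \(F_n\) is holomorphic in \(U\). By \eqref{problem}, for every \(X\) holomorphic in \(U\),
\begin{equation}
\label{jump}
G_nX-\Ca[F_nX\sigma]\quad\text{is holomorphic in }U.
\end{equation}
The same is true in a disk if \(X\) is holomorphic on the closure of the disk and \(\sigma\) is restricted to the disk. We write \(X^*(z)=\overline{X(\bar z)}\).

We shall use the following consequence of the subharmonicity of \(\log|X|\).
\begin{itemize}
\item[\((*)\)] If \(X\) is holomorphic in a disk of radius \(\varrho\) centered on \(\R\) and \(|X(z)|\le M|\im z|^{-\varkappa}\), then \(|X|\le C_\varkappa M\varrho^{-\varkappa}\) in the concentric disk of half the radius.
\end{itemize}

We also need local Hardy classes. Say that \(X\in H^p(I)\) if \(X\circ\zeta_I^{-1}\) is holomorphic in an annulus \(\varrho<|\zeta|<1\) and has bounded \(L^p\) means near \(\T\). Three standard facts apply, see \cite[Chapters~2, 3, and~10]{Du}. A non-zero function of this class has log-integrable boundary values. A product of such functions and of outer functions lies in \(H^1(I)\) if its boundary values are integrable (Smirnov's theorem). Two \(H^1\) functions on opposite sides of \(\T\) with equal boundary values continue each other.

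The first lemma uses the classical discretization of a potential by quantiles, cf.\ \cite{To}. A crude version suffices, because we can afford to lose powers of \(\dist(z,\Delta)\).

\begin{lemma}
\label{lem:T}
There are \(\varkappa>0\) and functions \(T_n\), holomorphic in \(U\), such that
\[
|T_n|\lesssim1\ \text{ on }\Delta,\qquad |T_n|\lesssim e^{n\varphi_n}\ \text{ on }\Gamma,\qquad |T_n|\gtrsim\dist(\cdot,\Delta)^\varkappa e^{n\varphi_n}\ \text{ in }\overline\Omega.
\]
\end{lemma}
\begin{proof}
Write \(\varphi_n=-V^{\lambda_n}-\re Q_n\) with \(Q_n\) holomorphic in \(U\). If \(e\) is not active, then \(\lambda_n=0\) by \eqref{tame}, and we take \(T_n=e^{-nQ_n}\).

Otherwise, let \(\Lambda(t)=n\lambda_n([a,t])\), and let \(\{\cdot\}\) denote the fractional part. Let \(p_n\) be the monic polynomial whose zeros are the jump points of \(\lfloor\Lambda\rfloor\). Integration by parts gives
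\begin{equation}
\label{saw}
L(z):=\log|p_n(z)|+nV^{\lambda_n}(z)=-\{\Lambda(b)\}\log|z-b|+\re\int_a^b\frac{\{\Lambda(t)\}}{t-z}\,dt .
\end{equation}
Hence \(|L(z)|\le C-3\log\dist(z,\Delta)\) in \(\overline\Omega\setminus\Delta\).

Let \(\Pi_n\) consist of \(a\), \(b\), and the points of \(\Delta\) nearest to the zeros of \(q_n\) in \(\overline\Omega\). Since \(q_n\to q\not\equiv0\) in \(U\), the cardinality of \(\Pi_n\) is bounded, and \(|q_n'/q_n|\lesssim1/\dist(\cdot,\Pi_n)\) on \(\Delta\). We claim that
\begin{equation}
\label{onDelta}
L(x)\le C-3\log\varrho,\qquad x\in\Delta,\quad\varrho:=\dist(x,\Pi_n)>0 .
\end{equation}
We may assume that \(p_n(x)\neq0\). Then \eqref{saw} holds at \(x\) as a principal value. The first term and the part of the integral over \(|t-x|>\varrho/2\) together obey \eqref{onDelta}. If \(q_n(x)<0\), then \(\Lambda\) is constant for \(|t-x|\le\varrho/2\), and the remaining part vanishes. If \(q_n(x)>0\), then \(|\Lambda''/\Lambda'|\lesssim1/\varrho\) there by \eqref{density}. So \(\Lambda'(t)\asymp\Lambda'(x)\) and
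\[
\frac1{t-x}=\frac{\Lambda'(t)}{\Lambda(t)-\Lambda(x)}+\mathcal O(1/\varrho).
\]
Substitute \(y=\Lambda(t)-\Lambda(x)\). The two limits of integration have comparable moduli. Thus the remaining part equals
\[
\mathcal O(1)+\int_0^{y_0}\frac{\{\Lambda(x)+y\}-\{\Lambda(x)-y\}}y\,dy
\]
for some \(y_0>0\). The numerator is at most \(2y\), so \(y\le1\) contributes at most \(2\). The numerator is also bounded and \(1\)-periodic with mean zero, so \(y>1\) contributes \(\mathcal O(1)\). This proves \eqref{onDelta}. It remains to put
\[
T_n(z)=p_n(z)e^{-nQ_n(z)}\prod_{\xi\in\Pi_n}(z-\xi)^3 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:apriori}
We have \(\int|F_n|^2d|\sigma|\lesssim1\), and \(|\psi_{n,B}|\lesssim\dist(\cdot,\Delta)^{-\varkappa-1}\) in \(\overline\Omega\setminus\Delta\).
\end{lemma}
\begin{proof}
Apply \eqref{jump} with \(X=\chi F_n^*\). Since \(Y_n^*=Y_n\), the exponential factors cancel:
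\begin{equation}
\label{energy}
\int|F_n|^2\chi\,d\sigma=-\frac1{2\pi\ic}\oint_\Gamma G_nF_n^*\chi\,dz=-\frac{s_n}{2\pi\ic}\oint_\Gamma\psi_{n,B}\psi_{n,A}^*\chi\,dz .
\end{equation}
Taking real parts and using \eqref{sector}, we get the first claim. It follows that the measures \(F_nT_n\sigma\) have bounded variations. The function \(G_nT_n-\Ca[F_nT_n\sigma]\) is then bounded on \(\Gamma\), and hence in \(\Omega\). Thus \(|G_nT_n|\lesssim1/\dist(\cdot,\Delta)\). The lower bound for \(T_n\) finishes the proof.
\end{proof}

By \eqref{FGY} and Lemma~\ref{lem:apriori}, the functions equal to \(\psi_{n,A\pm}\) on \(E_n\) and to \(0\) elsewhere are bounded in \(L^2(|\sigma|)\). From now on we work along a subsequence on which they converge weakly to some \(\tau_\pm\), \(s_n=s\) is constant, \(r_n\to r\), and \(\psi_{n,B}\to S_B\) in \(\Omega\setminus\Delta\). Every subsequence contains such a subsequence.

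\begin{lemma}
\label{lem:SB}
The function \(S_B\) extends holomorphically to \(\Omega\setminus E\). For each cut \(I\) we have \(S_Bw_I\in H^1(I)\) and \(S_{B\pm}=\pm2\pi\ic\,r_I\tau_\mp\sigma'\) a.e.\ on \(I\).
\end{lemma}
\begin{proof}
\emph{Points off the cuts.} Let \(K\) be a small disk centered at a point of \(\Delta\setminus E\). By \eqref{jump} with \(X=sY_n\), the function \(\psi_{n,B}-s\Ca[F_nY_n\sigma_{|K}]\) is holomorphic in \(K\). On \(\Delta\cap K\) the functions \(Y_n\) are bounded and tend to zero pointwise off \(Z\). By \eqref{Z} and the Cauchy--Schwarz inequality, \(\int_K|F_nY_n|\,d|\sigma|\to0\). Lemma~\ref{lem:apriori}, \((*)\), and Montel's theorem show that \(S_B\) is holomorphic near the center of \(K\). Applying \((*)\) once more, we get \(|S_B|\lesssim\dist(\cdot,E)^{-\varkappa-1}\) near \(E\).

\emph{Regular points of the cuts.} Let \(K\) be a small disk centered at an interior point of \(I\) where \(q>0\). On the diameter of \(K\) the function \(\varphi_n\) vanishes and has normal derivatives \(\pi\lambda_n'\). Since \(q_n\to q\), we have \(\varphi_n(z)\gtrsim|\im z|\) in \(K\) for large \(n\). Hence
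\begin{equation}
\label{decay}
|Y_n|^{-1}\lesssim1\quad\text{and}\quad Y_n^{-1}\to0\quad\text{in }K\setminus\R .
\end{equation}
Let \(X_n\) be \(sY_n\) in the upper half of \(K\) and \(r_{n,I}/Y_n\) in the lower half. By \eqref{FGY}, \(X_n\) is holomorphic in \(K\), and \(F_nX_n=r_{n,I}\psi_{n,A-}\) on the diameter. Further, \(G_nX_n\) equals \(\psi_{n,B}\) in the upper half and \(sr_{n,I}\psi_{n,B}Y_n^{-2}\) in the lower half.

Pass to the limit in \eqref{jump}, using \((*)\) and \eqref{decay}. The function that equals \(S_B\) above \(\R\) and \(0\) below \(\R\) differs from \(\Ca[r_I\tau_-\sigma_{|K}]\) by a function holomorphic in \(K\). So the boundary value of \(S_B\) from above, in the sense of distributions, is the measure \(2\pi\ic\,r_I\tau_-\sigma\). In the same way, its boundary value from below is \(-2\pi\ic\,r_I\tau_+\sigma\).

\emph{The remaining points.} The function \((S_Bw_I)\circ\zeta_I^{-1}\) grows at most like a power of \(1/(1-|\zeta|)\). So it has a boundary distribution on \(\T\), whose Fourier coefficients are its Laurent coefficients. Those with negative indices decay exponentially. We have \(|dx|=|w_I|\,|d\zeta|\) on \(\T\) and \(\tau_\pm\in L^1(|\sigma|)\). By the previous step, this distribution is a finite measure plus a distribution supported at finitely many points \(\xi_j\).

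The Fourier coefficients of the latter have the form \(\sum_jP_j(k)\xi_j^{-k}\) with polynomials \(P_j\). They are bounded as \(k\to-\infty\), so all \(P_j\) are constant. The boundary distribution is therefore a measure. By the F.\ and M.\ Riesz theorem it is absolutely continuous, and \(S_Bw_I\in H^1(I)\). Its density gives the boundary values stated in the lemma.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:local}(i) holds.
\end{lemma}
\begin{proof}
Only the last claim remains. If \(S_B\not\equiv0\), then \(\log|\tau_-\sigma'w_I|\in L^1(\omega_I)\) by Lemma~\ref{lem:SB}. Also \(|\tau_-^2\sigma'w_I|\in L^1(\omega_I)\), because \(\tau_-\in L^2(|\sigma|)\). Therefore the function
\[
\log|\sigma'w_I|=2\log|\tau_-\sigma'w_I|-\log|\tau_-^2\sigma'w_I|
\]
has an \(\omega_I\)-integrable minorant, and \eqref{szego} follows.
\end{proof}

In the rest of this section we assume \eqref{Sz}.

\begin{lemma}
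\label{lem:SA}
For large \(n\), the functions \(\psi_{n,A}\) are uniformly bounded on each compact subset of \(\overline\Omega\setminus E\). If \(\psi_{n,A}\to S_A\), then \(S_A\Theta_I\in H^2(I)\) and \(S_{A\pm}=\tau_\pm\) a.e.\ on each cut \(I\).
\end{lemma}
\begin{proof}
Let \(v_n\) and \(v\) be the functions \(\pi|w_{I_n}\sigma'|\) and \(\pi|w_I\sigma'|\), transplanted to \(\T\) by \(\zeta_{I_n}\) and \(\zeta_I\). Translations and dilations act continuously on \(L^1(\R)\), so \(v_n\to v\) in \(L^1(\T)\). Hence \(\log^+v_n\to\log^+v\) in \(L^1(\T)\). The functions \(\log^-v_n\) converge in measure, and their integrals converge to that of \(\log^-v\) by \eqref{Sz}. By Scheff\'e's lemma, \(\log v_n\to\log v\) in \(L^1(\T)\). Therefore \(\Theta_{I_n}\circ\zeta_{I_n}^{-1}\to\Theta_I\circ\zeta_I^{-1}\) locally uniformly in the disk. The \(H^2\) norms converge as well, so the convergence takes place in \(H^2\).

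Consider \(X_n=\psi_{n,A}\prod_I\Theta_{I_n}\), where the product is over the cuts of \(e\). Since \(\psi_{n,A}\) is bounded for each \(n\), the function \(X_n\) belongs to \(H^2(\Omega\setminus E_n)\). So \(|X_n(z)|^2\) does not exceed the integral of its boundary values against the harmonic measure at \(z\). We have \(|X_n|\lesssim1\) on \(\Gamma\), and
\[
\int|X_{n\pm}|^2d\omega_{I_n}\lesssim\int|F_n|^2|\sigma'|\,dx\lesssim1 .
\]
On \(I_n\), the harmonic measure of \(\Omega\setminus E_n\) is dominated by that of \(\overline\C\setminus I_n\). The latter is \(\lesssim\omega_{I_n}\) when \(z\) stays away from \(I\). This proves the first claim.

It follows that the functions \((\psi_{n,A}\Theta_{I_n})\circ\zeta_{I_n}^{-1}\) are bounded in \(H^2\) of a fixed annulus. So their limit \((S_A\Theta_I)\circ\zeta_I^{-1}\) lies in this space, and the boundary values converge weakly in \(L^2(\T)\). Let \(\xi\) be continuous with compact support inside \(I\). Then
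\[
\int\psi_{n,A\pm}\,\xi\,|\sigma'|\,dx=\int(\psi_{n,A}\Theta_{I_n})_\pm\,\overline{\Theta_{I_n\pm}}\,\xi\,d\omega_{I_n}\to\int S_{A\pm}\,\xi\,|\sigma'|\,dx ,
\]
because, after transplantation to \(\T\), the first factor converges weakly and the rest converges in norm. Thus \(S_{A\pm}=\tau_\pm\) a.e.
\end{proof}

\begin{lemma}
\label{lem:glue}
Each function \eqref{glue} is holomorphic across the cycle over \(I\).
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:zygmund} and~\ref{lem:SA}, \(S_AD_I=(S_A\Theta_I)(D_I/\Theta_I)\in H^1(I)\). Lemmas~\ref{lem:SB} and~\ref{lem:SA} give \eqref{bvp}, which says that \((S_Bw_I/D_I)_\pm=(S_AD_I)_\mp\). As \(D_I\) is outer, Smirnov's theorem yields \(S_Bw_I/D_I\in H^1(I)\). Use \(\zeta_I\) on the sheet \(A\) and \(1/\zeta_I\) on the sheet \(B\) as a coordinate near the cycle. Then \(f_I\) is of class \(H^1\) on both sides of \(\T\) and has equal boundary values.
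\end{proof}

\begin{lemma}
Formula \eqref{L2} holds, and hence so does Theorem~\ref{thm:local}(ii).
\end{lemma}
\begin{proof}
Put \(\Phi_n=\mathbf 1_e(S_{A+}Y_{n+}+S_{A-}Y_{n-})\) and \(\langle X,X'\rangle=\int X\overline{X'}\chi\,d\sigma\). By \eqref{sector}, it suffices to show that \(\langle F_n-\Phi_n,F_n-\Phi_n\rangle\to0\). We show that each of the four products of \(F_n\) and \(\Phi_n\) tends to
\[
M:=\sum_I\int_I|r_I|\big(|S_{A+}|^2+|S_{A-}|^2\big)\chi\sigma'dx .
\]

For \(\langle F_n,F_n\rangle\), move \(\Gamma\) slightly inward and pass to the limit in \eqref{energy}. By \eqref{bvp}, \((S_BS_A^*)_\pm=\pm2\pi\ic\,r_I\sigma'|S_{A\mp}|^2\). So \(S_BS_A^*w_I\in H^1(I)\) by Smirnov's theorem, and the contour can be collapsed onto the cuts. Since \(sr_I=|r_I|\), the result is \(M\).

For the other products, recall that \(|Y_n|\lesssim1\) on \(\Delta\), that \(F_n\) is bounded in \(L^2(|\sigma|)\), and that \(S_{A\pm}\in L^2(|\sigma'|dx)\). Hence small neighborhoods of the endpoints of the cuts and of the zeros of \(q\) contribute uniformly little. Elsewhere on \(I\) we have \(F_n\overline{Y_{n\pm}}=|r_{n,I}|\psi_{n,A\pm}\), which converges weakly to \(|r_I|S_{A\pm}\) in \(L^2(|\sigma'|dx)\). Therefore \(\langle F_n,\Phi_n\rangle\) and \(\langle\Phi_n,F_n\rangle\) tend to \(M\).

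The diagonal terms of \(\langle\Phi_n,\Phi_n\rangle\) tend to \(M\) as well. The cross terms contain the factor \(Y_{n-}\overline{Y_{n+}}=r_{n,I}^2Y_{n+}^{-2}\) or its conjugate. By \eqref{decay}, \(Y_{n+}^{-2}\) are locally the boundary values of uniformly bounded holomorphic functions that tend to zero. So they tend to zero weak\(^*\) in \(L^\infty\), and the cross terms vanish in the limit.
\end{proof}

\end{document}
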